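# Finding stable matchings with cutoff checks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stable marriage among $n$ men and $n$ women can be verified with $O(n^2)$ pairwise comparisons, but deferred acceptance uses $\Theta(n^2\log n)$ comparisons to find one. Whether the logarithmic factor is necessary is an open problem of Gonczarowski, Nisan, Ostrovsky and Rosenbaum. We show that it can be avoided when one side's preferences are arbitrary and the other side's are not exactly tailored to them. If the men's preferences come from any known distribution, $O(n^2\log\log n)$ expected comparisons suffice against every profile of the women. If the men's preferences are perturbed by noise of bounded density, $O(n^2)$ comparisons suffice without any knowledge of the market, and this is optimal. Both algorithms are built on checks of an applicant against a current cutoff. The case in which an adversary chooses both sides exactly remains open.

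## 1 Introduction

An applicant who wonders whether a school should have admitted her can settle the matter with one comparison: her score against the school's cutoff. The clearinghouse that computed the cutoff has demanded far more of her, namely a ranking of the schools, which she can produce only by comparing them many times. This paper asks how much of that effort is needed.

The question has a precise form in the marriage model. Gonczarowski, Nisan, Ostrovsky and Rosenbaum (2019, Open Problem 1.1) ask how many pairwise comparisons are needed to find a stable marriage. Verifying one takes $\Theta(n^2)$ comparisons. Deferred acceptance (DA) makes up to $n^2$ proposals, and a man needs about $\log n$ comparisons to identify each one.

Two extreme cases are easy. If one side's rankings have $O(n^2)$ bits of entropy, we can learn them and let that side propose. If one side's rankings are uniformly random, DA makes $O(n\log n)$ proposals on average. We know of no earlier $o(n^2\log n)$ comparison bound covering the distributions between these extremes.

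We prove two such bounds. Theorem 1 allows any distribution of the men's preferences, with any correlation among the men, and an arbitrary profile for the women. It gives $O(n^2\log\log n)$ expected comparisons. Theorem 2 gives a single algorithm that uses $O(n^2+t)$ comparisons on all but a $2^{-t}$ fraction of the men's profiles, whatever the women's profile is. It follows that the smoothed complexity of the problem is $\Theta(n^2)$. These results fall short of the worst-case question, which we do not resolve.

Our focus on cutoffs follows the approach of Hu and Zhang (2025) to verifiable admissions. They fix the test that participants can perform, a comparison of a score with a posted cutoff. They then design the rule so that the remaining details of the outcome, in their case seat types, can be inferred from the cutoffs.

Our design bears a loose resemblance to theirs. We fix the cutoff check as the only question for women. We then design the procedure so that its remaining details, including every man's answers, can be inferred from the women's rankings and a constant number of bits per pair. When the sides are independent, such answers carry little information, and we show how to obtain them with few comparisons.

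The difficulty lies in the order of processing. A procedure that follows one man's answers may learn his entire ranking of women who were all about to find better partners anyway. A procedure that keeps every man's request exactly up to date may learn the order in which a popular woman outgrows her suitors. Either costs $\log n$ comparisons per pair. Our procedure updates requests at approximately the right times and repairs the rare errors.

Section 2 presents the model and Section 3 the procedure. Section 4 contains the main results. Section 5 discusses the worst-case problem, and Section 6 concludes. Proofs are in the appendix.

**Related Literature.** The closest work is Gonczarowski et al. (2019), who prove an $\Omega(n^2)$ lower bound for randomized communication and pose our question. Segal (2007) proves a nondeterministic bound of the same order. Ng and Hirschberg (1990) and Chou and Lu (2010) obtain tight bounds for queries about ranks and their bits. Bampis et al. (2024) study comparisons when one side's rankings are known, and Rosenbaum (2025) raises the logarithmic gap for roommates. The uniform case is due to Wilson (1972) and Knuth (1976).

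A second strand concerns cutoffs. Azevedo and Leshno (2016) characterize stable matchings by cutoffs, and Gonczarowski and Thomas (2024) measure the cost of verifying outcomes. The cycles that our procedure executes are rotations in the sense of Irving and Leather (1986) and Gusfield (1987).

A third strand supplies techniques. Searching at conditional medians goes back to Gilbert and Moore (1959). Fredman (1976) and Moran and Yehudayoff (2016) use prior knowledge to sort at close to the entropy bound, and Karp, Motwani and Raghavan (1988) sort only as needed. Our sweep resembles the rule of Impagliazzo and Rudich (1989) of asking all likely queries in advance. Bottesch, Gavinsky and Klauck (2015) study how correlation between inputs affects communication. The noise model follows Spielman and Teng (2004) and Beier and Vöcking (2006).

## 2 The Model

The model consists of the following elements:

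- sets $M$ of men and $W$ of women, each of size $n\ge4$ and each with a fixed indexing;
- a profile $x=(\succ_m)_{m\in M}$ of strict rankings of $W$;
- a profile $y=(\succ_w)_{w\in W}$ of strict rankings of $M$.

Logarithms are to base two.

**Cutoffs and stability.** In a matching $\mu$, the **cutoff** of a matched woman $w$ is her partner $\mu(w)$. A man $m$ **clears** $w$ if she is single or $m\succ_w\mu(w)$. A perfect matching is **stable** if no man clears a woman whom he prefers to his partner.

**Algorithms.** A **comparison** asks one agent which of two agents on the other side he or she prefers. An algorithm makes comparisons adaptively and must output a stable matching for every $(x,y)$. Distributions affect only its cost. As in the open problem, we count comparisons and do not restrict other computation.

The following standard bound is our benchmark.

**Proposition 1.** *Every algorithm makes at least $n(n-1)$ comparisons on every profile.*

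DA can be far from this benchmark even when the women's profile is fixed.

**Example 1.** Let $n=2k$. For $i\le k$, let $m_i$ and $w_i$ rank each other first. Every other man ranks $w_1,\dots,w_k$ at the top. Subject to this, $x$ is uniformly random and $y$ is fixed. Under men-proposing DA, each of the other men proposes to $w_1,\dots,w_k$ in his own order. Producing these proposals takes at least $k\log k!=\Theta(n^2\log n)$ comparisons on average. Both of our theorems apply to this distribution.

## 3 A Procedure Built on Cutoff Checks

This section describes a procedure in terms of two kinds of questions. Section 4 shows how to answer them by comparisons.

### 3.1 Checks, Requests and Routes

The procedure maintains a matching $\mu$ and a set of **struck** pairs, both initially empty.

- A **check** of $(m,w)$ asks whether $m$ clears $w$. It **passes** if he does and **fails** otherwise.
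- A **request** asks a man $m$ for his **target** $t(m)$, his favorite woman $w$ such that $(m,w)$ is not struck.

A pair is struck when it fails a check or when it is matched.

Draw an arc from $m$ to $\mu(t(m))$ whenever $t(m)$ is matched. A **route** is either a cycle of this graph or a path from a single man to a man whose target is single. To **execute** a route is to match each of its men to his target.

The **walk** starts at the lowest-indexed single man and follows arcs. It stops when it reaches a man whose target is single, or just before a man would repeat. Thus the walk is a path route or ends in a cycle.

### 3.2 The Procedure

Fix a distribution $Q$ of women's profiles, and set
$$\lambda=\lceil\log n\rceil,\qquad T=(\lambda+4)n^2,\qquad \varepsilon=\frac1{6\lambda(\lambda+4)}.$$
A cycle is **short** if it has at most $\lambda$ men.

The procedure keeps a set $F$ of women's profiles, initially all of them. The **risk** of an unstruck pair $(m,w)$ with $w$ matched is $Q(\mu(w)\succ_w m\mid F)$, taken to be zero if $Q(F)=0$. The following round is repeated until $\mu$ is perfect.

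1. **Sweep.** While some pair has risk at least $\varepsilon$, check the first such pair. Strike it if it fails, and remove from $F$ the profiles that contradict the answer.
2. **Requests.** Every man names his target.
3. **Route.** If there is a short cycle, select the one containing the lowest-indexed man who lies on a short cycle. Otherwise select the walk. Check the pairs $(m,t(m))$ of the selection in order, skipping those whose woman is single and those that have passed a check against her current cutoff.
   - At the first failure, strike the pair, remove from $F$ the profiles in which it would pass, and end the round.
   - If nothing fails, execute the short cycle, or the path or cycle that the walk provides.

We call the checks in Step 1 **sweep checks** and those in Step 3 **route checks**. A route check that passes deliberately leaves $F$ unchanged. The **run** is the record of all questions, answers and executions.

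**Lemma 1.** *The procedure ends with a stable matching after at most $n^2$ rounds. It makes at most $T$ route checks.*

The next example shows why short cycles come first.

**Example 2.** Suppose that a man ranks $k$ women at the top in a uniformly random order. Each of them can obtain a partner she prefers to him through a two-man cycle. Following the walk from him would reveal his entire order of these women. Step 3 instead executes the cycles in index order. If the sweep notices each new cutoff, his target changes only about $\ln k$ times on average.

### 3.3 Reconstructing a Run from One Side

Call a run **typical** if at most $n^2/\lambda$ route checks fail and at most $n^2/\varepsilon^2$ sweep checks pass.

**Lemma 2.** *Fix $x$.*

1. *If $y$ is drawn from $Q$, the run is typical except with probability at most $2^{1-n^2/\lambda}+n^32^{-n^2}$.*
2. *As $y$ varies, at most $(2e/\varepsilon^2)^{n^2}$ typical runs can arise.*

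The next lemma is the main step. The men's rankings contain about $n^2\log n$ bits, yet the women's rankings and ten bits per pair determine everything that the men say.

**Lemma 3.** *Fix $y$. As $x$ varies, at most $2^{10n^2}$ typical runs can arise.*

## 4 The Comparison Complexity of Stable Matching

### 4.1 Answering Questions by Comparisons

Give each side a prior, $P$ for the men and $Q$ for the women.

Each agent has a **ladder**, a list of agents from the other side whose order is known. Initially it contains only a top and a bottom sentinel. A **gap** is the space between two consecutive entries. Each potential partner $b$ who is not on the ladder has a **bracket**: a pair of entries, one known to be better than $b$ and one known to be worse. Initially these are the sentinels.

A **probe** of $b$ works as follows. Condition the side's prior on the outcomes of all earlier probes on that side. Choose the first gap in the bracket such that $b$ lies above it with probability at most $1/2$ and below it with probability at most $1/2$. If the conditioning event has probability zero, choose the first gap. Compare $b$ with the two ends of the gap.

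If $b$ lies in the gap, insert $b$ into the ladder. Otherwise shrink the bracket to the part above or below the gap.

A probe uses at most two comparisons. A probe that does not insert removes a ladder entry from the inside of the bracket. Hence each pair is probed at most $n$ times on each side, and all probes together use at most $4n^3$ comparisons.

We answer the procedure's questions as follows.

- **Requests.** Let $f$ denote the man's best unstruck ladder entry, or the bottom sentinel if there is none. While some unstruck woman off the ladder has a bracket whose upper end is above $f$, probe the one whose upper end is highest, breaking ties by index and updating $f$. Then return $f$.
- **Checks.** Whenever a woman obtains a new partner, probe him until he is on her ladder. To check $(m,w)$, probe $m$ while he is off her ladder and $\mu(w)$ is strictly inside his bracket. The answer is then known.

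The following condition makes probes cheap.

**Definition 1.** Fix a run and the profile of one side. The probes on the other side are **witnessed** if:

1. the next probe is determined by the run, the fixed profile and the earlier outcomes on that side;
2. each agent has a set of *marked* partners who end up on the ladder, and the run determines their identities and order;
3. each probed partner $b$ has a marked *witness* strictly inside the bracket that $b$ had just before its last probe, and the run and the fixed profile leave at most two candidates for this witness.

**Lemma 4.** *Fix a run and the profile of one side, and suppose that the probes on the other side are witnessed. The profiles of that other side that produce this run with exactly $s$ probes have total prior probability at most $2^{9n^2-s/2}$.*

**Lemma 5.** *The implementation above answers all questions correctly, and its probes are witnessed on both sides.*

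### 4.2 Independent Sides

The following theorem is our first main result.

**Theorem 1.**

1. *For any distributions $P$ and $Q$, there is a deterministic algorithm that makes $O(n^2\log\log n)$ comparisons in expectation when $x\sim P$ and $y\sim Q$ are independent. Only $O(n^2)$ of them are put to men.*
2. *For any distribution $P$, there is a randomized algorithm that makes $O(n^2\log\log n)$ comparisons in expectation when $x\sim P$, for every $y$.*

*The implied constants do not depend on $P$, $Q$ or $y$.*

In words, the logarithmic factor can be avoided however the preferences within each side are related, provided that one side is drawn without regard to the other.

### 4.3 Diffuse Preferences

A simpler procedure attains the optimal order when the men's preferences are diffuse. It needs no information about the market.

The procedure keeps a list of men, starting with the lowest-indexed single man. It asks the last man on the list for the best woman he clears.

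- If she is single, it executes the list as a path and starts a new list.
- If her partner is on the list, it executes the resulting cycle and removes the cycle's men from the list.
- Otherwise, it appends her partner.

Requests are answered as in Section 4.1 with $P$ uniform, with one change. Each pair is checked just before it is probed, and $(m,f)$ is checked just before $f$ is returned. A pair that fails is struck, and the request continues. Here a check is a single direct comparison.

**Theorem 2.** *There is a constant $C$ such that, for every $y$ and every $t\ge0$, this algorithm makes more than $C(n^2+t)$ comparisons on at most a $2^{-t}$ fraction of the profiles $x$.*

**Corollary 1.** *Suppose that, conditional on $y$, no profile $x$ has probability above $2^\Delta/(n!)^n$. Then the algorithm makes $O(n^2+\Delta)$ comparisons in expectation.*

*In particular, let an adversary choose $y$ and, for each pair, a density on $[0,1]$ bounded by $\phi$. Draw the men's utilities independently from these densities. Then the expected number of comparisons is $O(n^2(1+\log\phi))$. For constant $\phi$, this is optimal.*

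## 5 Implications for the Worst-Case Problem

The results restrict the form of any $\Omega(n^2\log n)$ lower bound.

*Correlation is required.* Lower bounds for randomized algorithms come from hard distributions. By Theorem 1, a distribution with independent sides cannot yield more than $O(n^2\log\log n)$.

*Hard markets are rare.* By Theorem 2, for any constant $c>0$, the markets on which our second algorithm needs $cn^2\log n$ comparisons form an $n^{-\Omega(n^2)}$ fraction of all markets.

*What remains.* Given a Latin square $R$, let man $m$ rank woman $w$ in position $R(m,w)$, and let her rank him in position $n+1-R(m,w)$. Each side's profile then determines the other's, so answers that can be inferred from the other side may still carry much information. Our theorems do not cover markets that embed a random structure of this kind.

## 6 Conclusion

Cutoffs are usually regarded as a way to verify a matching after it has been computed. We have used them to organize the computation, so that each side's answers can be largely reconstructed from the other side's rankings. This removes the logarithmic factor of DA for smoothed markets and reduces it to $\log\log n$ for all markets with independent sides. It remains open whether the factor $\log\log n$ can be removed, and whether $o(n^2\log n)$ comparisons suffice in the worst case.

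## Appendix A: Proofs

### A.1 Proofs for Section 2

**Proof of Proposition 1.** Let $\mu$ be the output, and let $(m,w)$ be a pair not matched in $\mu$. Suppose that $w$ lost no comparison put to $m$ and that $m$ lost no comparison put to $w$. Moving each to the top of the other's ranking preserves all answers and makes $\mu$ unstable, a contradiction. So each of the $n(n-1)$ unmatched pairs loses a comparison. Each comparison has only one losing pair. ∎

### A.2 Proofs for Section 3

**Proof of Lemma 1.**

*Correctness.* An execution gives each woman involved a man who clears her. Hence matched women stay matched and cutoffs only improve. It follows that no struck pair ever clears again.

While $\mu$ is not perfect, some woman has never been matched. None of her pairs is struck, so every man has a target.

A man is always matched to his best unstruck woman. Thus every woman he prefers to his partner is struck, and he does not clear her. The final matching is therefore stable. Each round strikes at least one pair, so there are at most $n^2$ rounds.

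*Number of route checks.* Rounds that select a short cycle make at most $\lambda n^2$ route checks. At most $n^2$ other route checks fail. It remains to bound the checks that pass on the walk.

Call a pair *fresh* if it has passed a check against the woman's current cutoff. Let the *stem* be the longest initial segment of fresh pairs $(m,t(m))$ along the walk. Each check that passes on the walk lengthens the stem. A fresh pair cannot fail a check, and a man's target changes only when it is struck. So the stem can shorten only at an execution.

Suppose that a cycle with $k$ men is executed. Arcs never leave a cycle, so its men on the walk form a final segment of the walk, possibly empty. All earlier pairs, except the one just before this segment, keep their targets and cutoffs. The stem therefore loses at most $k+1\le 3k/2$ pairs.

No pair is matched twice, so cycles cause a total loss of at most $3n^2/2$. There are $n$ path executions, and each causes a loss of at most $n$. The stem never has more than $n$ pairs. Hence at most $5n^2/2+n\le3n^2$ checks pass on the walk, and the total number of route checks is at most $T$. ∎

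**Proof of Lemma 2.** Given $x$, the run and the set $F$ are determined by the answers to the checks. The final set $F$ contains every $y$ that produces the run.

*Failed route checks.* Record the answers to route checks as a string of length $T$, with ones for failures, padded with zeros. Fix a string $b$ with $d$ ones, and consider the runs that produce it.

Give each such run a weight: the product, over its sweep checks, of the probability of the observed answer under $Q(\cdot\mid F)$. Two of these runs first differ at a sweep check, where the two conditional probabilities sum to one. Hence the weights sum to at most one.

After a sweep, every unstruck pair has risk below $\varepsilon$. So each failed route check multiplies $Q(F)$ by less than $\varepsilon$, while a passed route check leaves it unchanged. The probability of a run is therefore at most $\varepsilon^d$ times its weight, and the probability of $b$ is at most $\varepsilon^d$.

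For $d\ge n^2/\lambda$, the probability of exactly $d$ failures is thus at most
$$\binom Td\varepsilon^d\le\left(\frac{eT\varepsilon}{d}\right)^d\le\left(\frac e6\right)^d\le2^{-d}.$$
Summing over $d$ gives the first term in part 1.

*Passed sweep checks.* Suppose that exactly $un^2$ sweep checks pass, where $u\ge\varepsilon^{-2}$. The run then has at most $un^2+n^2+T\le2un^2$ checks, of which at most $n^2$ fail. So there are at most
$$\sum_{j\le n^2}\binom{2un^2}{j}\le(2eu)^{n^2}$$
such runs.

Each passed sweep check multiplies $Q(F)$ by at most $1-\varepsilon$. Each of these runs therefore has probability at most $e^{-\varepsilon un^2}\le e^{-\sqrt u\,n^2}$. Since $u\ge72^2$, we have $2eu\,e^{-\sqrt u}\le1/2$, so their total probability is at most $2^{-n^2}$.

A pair passes at most one sweep check per cutoff, so at most $n^3$ sweep checks pass. A union bound gives the second term in part 1.

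*Counting.* A typical run has at most $2n^2/\varepsilon^2$ checks, of which at most $n^2$ fail. The same binomial estimate gives part 2. ∎

**Proof of Lemma 3.** Let $L$ be the set of pairs that are ever matched.

*Successors.* At any time, let $s(w)$ be the man whom $w$ likes least among those $m$ who clear her and have $(m,w)\in L$. Since her partners improve, $s(w)$ is her next partner. It can be computed from $y$, $L$ and $\mu$.

A matched woman changes partner exactly when her partner takes part in an execution. She then receives her successor. By tracing successors backward, we can recover an executed cycle from any one of its men, and an executed path from its last woman.

*Ready men.* Call $m$ *ready* if $(m,t(m))\in L$. This pair has not yet been matched, and it will not be struck before it is. Hence a ready man keeps his target until he is matched to her, and she is his next partner.

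Call a cyclic list $m_1,\dots,m_k$ of matched men a *ready cycle* if all of them are ready and $m_i=s(\mu(m_{i+1}))$ for every $i$, with indices taken modulo $k$. A cycle that is executed in the current round is a ready cycle.

Conversely, every ready cycle is a cycle of the graph. To see this, consider the first future execution involving one of its men, which exists because they are ready. If $m_{i+1}$ takes part, then $m_i$ takes part and is matched to $\mu(m_{i+1})$. So all of them take part, and $\mu(m_{i+1})$ is the next partner of $m_i$. As $m_i$ is ready, she is his current target.

*The description.* Record the following information, padding each field to its maximum length.

| Field | Bits |
|---|---|
| The set $L$ | $n^2$ |
| The set of pairs that are ever named as targets | $n^2$ |
| Who is ready in the first round; for each pair $(m,w)$, whether $m$ is ready at the first Step 2 after it is struck | $\le2n^2$ |
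| The type of each round: failure, short cycle, long cycle or path | $2n^2$ |
| The pair in each failed route check | $\le2n^2$ |
| One man from each executed long cycle | $\le n^2$ |
| The last woman of each executed path | $\le n^2$ |

Naming an agent takes $\lambda$ bits. There are at most $n^2/\lambda$ failed route checks, at most $n^2/\lambda$ executed long cycles, and $n$ executed paths. The total is therefore at most $10n^2$ bits.

*Recovering strikes and executions.* We reconstruct $\mu$, $F$ and the struck pairs round by round. The sweep depends only on these objects and $y$.

We also know who is ready at each Step 2. If a pair of $m$ has been struck since the previous Step 2, we read its bit. Otherwise his target and his status are unchanged.

Failures are recorded explicitly. Long cycles and paths are recovered from successors.

Suppose instead that the round executes a short cycle. That cycle is a ready cycle, and every ready cycle is a cycle of the graph. By the selection rule, it is the short ready cycle containing the lowest-indexed man who lies on any short ready cycle. So we can identify it.

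*Recovering targets.* We now know when each pair is struck. Each target of a man is struck before his next target is named. Hence the strike times put his recorded targets in order, with a target that is never struck coming last. At each Step 2, his target is the first unstruck one in this order.

The targets determine the remaining route checks, and so the whole run. ∎

### A.3 Proofs for Section 4

**Proof of Lemma 4.** A *transcript* lists the probes on the side in question, together with their outcomes.

*Probability of a transcript.* At most $n^2$ probes insert. Every other outcome has conditional probability at most $1/2$. So the profiles consistent with a given transcript of $s$ probes have prior probability at most $2^{n^2-s}$.

*Number of transcripts.* For each agent, form the binary search tree obtained by inserting the ladder entries in the order in which they arrive. Record:

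- the shape of each final tree, with at most $4^n$ choices per agent;
- which final ladder positions are marked, with at most $2^n$ choices per agent;
- for each pair, the outcome of its last probe and the choice of witness, with at most six choices;
- the number of probes of each pair, with at most $\binom{s+n^2}{n^2}$ choices in all.

These data determine the transcript. We replay the probes, using condition 1 of Definition 1 to identify each probe and the median rule to identify its gap.

The gaps of a current ladder correspond to the empty child slots of the current tree. Hence the recorded shape gives the final position of each entry at the moment it is inserted. By condition 2, we also know the final position of every marked partner, and thus of every witness.

If a probe is the last one for its pair, we read its outcome. Otherwise its outcome is "above" or "below," and the resulting bracket contains the pair's last bracket. By condition 3, the witness lies on the same side of the gap as the probed partner. Comparing final positions gives the outcome.

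With $\theta=2^{-1/2}$, we have $\binom{s+n^2}{n^2}\theta^s(1-\theta)^{n^2}\le1$, so $\binom{s+n^2}{n^2}\le2^{2n^2+s/2}$. There are therefore at most
$$48^{n^2}\,2^{2n^2+s/2}\le2^{8n^2+s/2}$$
transcripts. Multiplying by $2^{n^2-s}$ completes the proof. ∎

**Proof of Lemma 5.** Condition 1 holds by construction on both sides.

*Men.* When a request ends, every unstruck woman off the ladder is known to be worse than $f$. Since some woman is unstruck, $f$ is not the sentinel and is the target.

Mark the man's targets. They are on his ladder, and the run lists them in decreasing order of preference.

Suppose that $b$ is probed during a request whose answer is $p$. Let $h$ be the upper end of her bracket. We claim that $h\succ_m p$.

- If $p$ is on the ladder, then $f\succeq_m p$, and $h\succ_m f$ by the probing rule.
- If $p$ is off the ladder, let $h'\succ_m p$ be the upper end of her bracket. If $h'\succ_m f$, then $h\succeq_m h'$, because we probe a woman with the highest upper end. Otherwise $h\succ_m f\succeq_m h'$.

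This proves the claim. Also $p\succeq_m b$.

Apply this to the last probe of $b$. Let $p'$ be the man's target at the last Step 2 at which $(m,b)$ is unstruck. Then $h\succ_m p\succeq_m p'\succeq_m b$, so $p'$ lies strictly inside the bracket. It is determined by the run and serves as the witness.

*Women.* A check ends when $m$ is on the ladder or the cutoff is not strictly inside his bracket. In either case the answer is known.

Mark the woman's partners. They are on her ladder, and the run lists them in increasing order of preference. A man who becomes her partner is his own witness.

Consider any other probed man $m$. At his last probe, the current cutoff $c$ is strictly inside his bracket.

- If that check fails, it is his only failed check, and $c$ is a witness.
- If it passes, let $c'$ be the cutoff at his last passed check. Then $m\succ_w c'\succeq_w c$, so $c'$ is a witness.

The run determines both candidates. ∎

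**Proof of Theorem 1.**

*Part 1.* Use the procedure of Section 3 with the implementation of Section 4.1. It is correct by Lemmas 1 and 5. Let $S_M$ and $S_W$ be the numbers of probes on the two sides.

Fix $y$. By independence, $x$ still has distribution $P$. Lemmas 3, 4 and 5 show that the run is typical and $S_M=s$ with probability at most $2^{19n^2-s/2}$. Summing over $s$,
$$\Pr[\text{typical and }S_M\ge40n^2]\le4\cdot2^{-n^2}.$$

Now fix $x$, and put $\kappa=\log(2e/\varepsilon^2)=O(\log\log n)$. Lemmas 2, 4 and 5 give in the same way
$$\Pr[\text{typical and }S_W\ge2(\kappa+10)n^2]\le4\cdot2^{-n^2}.$$

By Lemma 2, the run is typical and both counts are below these thresholds except with probability at most $2^{1-n^2/\lambda}+(n^3+8)2^{-n^2}$. The algorithm never makes more than $4n^3$ comparisons, so this exceptional event contributes $O(1)$ to the expectation. Each probe uses at most two comparisons, which gives both claimed bounds.

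*Part 2.* Consider the finite zero-sum game in which a designer picks a correct deterministic algorithm with at most $4n^3$ comparisons and an adversary picks $y$. The payoff is the expected number of comparisons over $x\sim P$. By part 1, the designer has a reply of cost $O(n^2\log\log n)$ to every mixed strategy $Q$. The minimax theorem gives the required randomized algorithm. ∎

**Proof of Theorem 2.** Here the run consists of the requests, their answers and the executions. Let $K$ be the number of pairs ever matched, and let $S$ be the number of probes.

*Correctness.* Struck pairs do not clear, so each request returns the best woman the man clears.

A listed man's answer remains valid until the next man on the list moves. At that point he either moves as well or becomes last and is asked again. So every man is matched to the best woman he clears. Since cutoffs only improve, the final matching is stable.

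*Cost in terms of $S$.* Each request either appends a man who later moves or triggers an execution. Hence there are at most $2K\le2n^2$ requests. Each check fails, precedes a probe, or ends a request. The algorithm therefore makes at most $3S+3n^2$ comparisons.

*Witnesses.* The results of checks are determined by $y$ and the run, so condition 1 of Definition 1 holds. Mark each man's answers, which come in weakly decreasing order of preference.

A woman $b$ is probed only when the man clears her. The case analysis in Lemma 5 then puts the answer $p$ to the current request below the upper end of her bracket, and $p\succeq_m b$. Let $p'$ be the answer to the last request at which he still clears $b$. Then $p\succeq_m p'\succeq_m b$, so $p'$ is a witness. It is determined by $y$ and the run.

*Few pairs are matched.* Fix $y$, let $x$ be uniform, and suppose that $K=\ell$. Every cycle has at least two men, so there are at most $\ell/2+n$ executions.

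By the successor argument in Lemma 3, the sequence of executions is determined by the set of matched pairs and one agent per execution. There are thus at most $2^{n^2+1}(2n)^{\ell/2+n}$ such sequences.

In a given sequence, let man $m$ have $\ell_m$ partners. They must appear in decreasing order of his preference. The sequence therefore has probability at most
$$\prod_m\frac1{\ell_m!}\le\left(\frac{en}{\ell}\right)^{\ell},$$
using $k!\ge(k/e)^k$ and convexity. For $\ell\ge n^2/\log n$ and sufficiently large $n$, it follows that
$$\Pr[K=\ell]\le2^{n^2+1}(2n)^n\left(\frac{e\sqrt{2n}\,\log n}{n}\right)^{\ell}\le2^{2n^2}n^{-\ell/3}.$$
With $\ell_0=3(3n^2+t)/\log n$, we obtain $\Pr[K\ge\ell_0]\le2^{-t-1}$.

*Few probes are made.* A run is determined by its list of answers. So there are at most $2n^{2\ell_0}=2^{1+18n^2+6t}$ runs with $K<\ell_0$. By Lemma 4,
$$\Pr[K<\ell_0\text{ and }S\ge56n^2+14t]\le2^{1+18n^2+6t}\cdot4\cdot2^{9n^2-28n^2-7t}\le2^{-t-1}.$$
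This proves the theorem for large $n$. For bounded $n$, it follows from $S\le n^3$ by enlarging $C$. ∎

**Proof of Corollary 1.** By Theorem 2, the number of comparisons exceeds $C(n^2+\Delta+t)$ with probability at most $2^\Delta2^{-\Delta-t}=2^{-t}$. Integrating over $t$ gives the first claim.

In the utility model, the joint density is at most $\phi^{n^2}$. The utility vectors inducing a given profile have volume $(n!)^{-n}$. So we may take $\Delta=n^2\log\phi$. Optimality follows from Proposition 1. ∎

## References

Azevedo, E., and J. Leshno (2016). A supply and demand framework for two-sided matching markets. *Journal of Political Economy*.

Bampis, E., K. Dogeas, T. Erlebach, N. Megow, J. Schlöter, and A. Trehan (2024). Competitive query minimization for stable matching with one-sided uncertainty. arXiv:2407.10170.

Beier, R., and B. Vöcking (2006). Typical properties of winners and losers in discrete optimization. *SIAM Journal on Computing*.

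Bottesch, R., D. Gavinsky, and H. Klauck (2015). Correlation in hard distributions in communication complexity. *RANDOM*.

Chou, J.-H., and C.-J. Lu (2010). Communication requirements for stable marriages. *CIAC*.

Fredman, M. (1976). How good is the information theory bound in sorting? *Theoretical Computer Science*.

Gilbert, E., and E. Moore (1959). Variable-length binary encodings. *Bell System Technical Journal*.

Gonczarowski, Y., N. Nisan, R. Ostrovsky, and W. Rosenbaum (2019). A stable marriage requires communication. *Games and Economic Behavior*. arXiv:1405.7709.

Gonczarowski, Y., and C. Thomas (2024). Structural complexities of matching mechanisms. *STOC*. arXiv:2212.08709.

Gusfield, D. (1987). Three fast algorithms for four problems in stable marriage. *SIAM Journal on Computing*.

Hu, X., and J. Zhang (2025). Verifiable affirmative action in centralized school admissions. arXiv preprint, revised June 2026.

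Impagliazzo, R., and S. Rudich (1989). Limits on the provable consequences of one-way permutations. *STOC*.

Irving, R., and P. Leather (1986). The complexity of counting stable marriages. *SIAM Journal on Computing*.

Karp, R., R. Motwani, and P. Raghavan (1988). Deferred data structuring. *SIAM Journal on Computing*.

Knuth, D. (1976). *Mariages stables*. Presses de l'Université de Montréal.

Moran, S., and A. Yehudayoff (2016). A note on average-case sorting. *Order*.

Ng, C., and D. Hirschberg (1990). Lower bounds for the stable marriage problem and its variants. *SIAM Journal on Computing*.

Rosenbaum, W. (2025). A quadratic lower bound for stable roommates solvability. arXiv:2502.06464.

Segal, I. (2007). The communication requirements of social choice rules and supporting budget sets. *Journal of Economic Theory*.

Spielman, D., and S.-H. Teng (2004). Smoothed analysis of algorithms. *Journal of the ACM*.

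Wilson, L. (1972). An analysis of the stable marriage assignment algorithm. *BIT*.
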